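# Compressed Permutations within the Optimal Search Tree Cost, with Polylogarithmic Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{OPT}(\pi)$ be the cost of accessing $\pi(1),\dots,\pi(n)$ in the best offline binary search tree. We show that every permutation $\pi$ can be stored in $O(\mathrm{OPT}(\pi))$ bits so that $\pi(i)$ and $\pi^{-1}(i)$ take $O(\lg^3 n\lg\lg n)$ time. Hence every tree-based sorting algorithm yields a compressed data structure with $O(1)$ bits per unit of work. In particular, one representation adapts simultaneously to runs, inversions, locality and pattern avoidance. It resembles a wavelet tree in which ranks are replaced by points of the complex plane, and merges by conformal maps. We give applications to inverted indexes, suffix arrays, iterated permutations and search tree executions.

## 1. Introduction

The transcript of a sorting algorithm identifies its input, so an algorithm that sorts a permutation quickly also compresses it. A transcript is not a data structure, however: obtaining one value $\pi(i)$ may require replaying all of it. Barbay and Navarro [3] asked when such compression is compatible with fast computation of $\pi(i)$ and $\pi^{-1}(i)$. They showed that it is for permutations made of few runs or few shuffled increasing sequences.

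Later work treated other kinds of presortedness, each with its own construction [1, 2, 4, 12]. Kozma and Opler [12] recently restated the general question: does fast sorting of a family of permutations always give a compact data structure for it?

We answer it, with polylogarithmic query time, for all sorting algorithms that can be simulated in the binary search tree (BST) model. These include mergesort, quicksort and most known adaptive sorting algorithms [6]. The cost of each on $\pi$ is $\Omega(\mathrm{OPT}(\pi))$, so it suffices to store $\pi$ in $O(\mathrm{OPT}(\pi))$ bits. This is Theorem 1.

The difficulty is that a BST execution names nodes by their current position in the tree, and that position depends on the whole past. Naming nodes by rank removes the dependence, but a rank difference need not fit in $O(1)$ bits. We instead draw the net effect of each time interval in the complex plane, with adjacent nodes having comparable sizes. Moving to an adjacent node then takes $O(1)$ bits.

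To merge two intervals, we cut and glue their drawings using rational maps from a fixed finite list. Because these maps are conformal, their distortion does not accumulate, however many are composed. A query follows a single point through $O(\lg n)$ merges.

The result concerns space and query time. We do not give an efficient construction algorithm, and the constants, which come from compactness arguments, are not estimated.

## 2. Previous Work

We write $\lg=\log_2$ and $[n]=\{1,\dots,n\}$. We use a word RAM with $\Theta(\lg n)$-bit words, multiplication and division. A *top subtree* of a rooted tree is a connected set of nodes containing the root.

**Definition 1.** An *execution* of a sequence $S[1,n]$ starts from any BST on the symbols of $S$. At step $t$ it chooses a top subtree $Q_t$ containing $S[t]$ and rearranges it into any BST on the same keys. Its cost is $\sum_t|Q_t|$, and $\mathrm{OPT}(S)$ is the minimum cost.

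For example, $\mathrm{OPT}(1,2,\dots,n)\le 2n$. Every permutation satisfies $n\le \mathrm{OPT}(\pi)=O(n\lg n)$. This cost model agrees with the usual rotation models up to a constant factor.

**Compressed Permutations.** Munro et al. [15] support $\pi$ and $\pi^{-1}$ in nearly $n\lg n$ bits. Barbay and Navarro [3, 4] record the merges of an adaptive mergesort in a wavelet tree. This takes $O(n(1+H(\mathtt{Runs})))$ bits, where $H(\mathtt{Runs})$ is the entropy of the run lengths. Kozma and Opler [12] store permutations avoiding a fixed pattern in $O(n)$ bits, with constant query time. The closest general bound is the log-interleave encoding of Blelloch and Dobson [6], which records merges by their gap lengths and takes $O(\mathrm{OPT}(\pi)\lg\lg n)$ bits.

**Binary Search Trees.** We use two results.

- **(T1)** $\mathrm{OPT}(\pi^{-1})=\mathrm{OPT}(\pi)$. This follows from the characterization of executions as arborally satisfied point sets, which is symmetric in time and keys [9].
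- **(T2)** Every execution can be replaced, at a constant factor in cost, by one whose trees all have height $O(\lg n)$ [7].

**Conformal Maps.** Let $\mathbb D$ be the open unit disc and $\hat{\mathbb C}$ the Riemann sphere. By a *disc* we mean an injective holomorphic map $g:\mathbb D\to\mathbb C$. Its *centre* is $g(0)$ and its *size* is $\rho(g)=|g'(0)|$. Convergence of maps is always locally uniform. The following facts are classical [20, 21, 22].

- **(C1) Koebe distortion.** Fix $r<1$. For $|z|,|z'|\le r$ we have $|g(z)-g(z')|=\Theta(\rho(g)|z-z'|)$, and $g(\mathbb D)$ contains an $\Omega(\rho(g))$-neighbourhood of $g(r\mathbb D)$. The discs whose centres and sizes lie in given compact subsets of $\mathbb C$ and $(0,\infty)$ form a compact family.
- **(C2) Hurwitz.** If discs $g_j$ converge to a disc $g$ and $W\subseteq\mathbb D$ is open, each compact subset of $g(W)$ lies in $g_j(W)$ for large $j$. If meromorphic maps converge to an injective map, they are eventually injective on each compact set.
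- **(C3) Uniformization.** A Riemann surface homeomorphic to an open subset of the sphere embeds conformally in $\hat{\mathbb C}$.
- **(C4) Runge.** A function holomorphic on an open subset of $\hat{\mathbb C}$ is a locally uniform limit of rational functions.

Several ingredients of our construction have precedents. Gluing two trees into a sphere to study rotations is due to Sleator, Tarjan and Thurston [18]. Conformal gluing of trees appears in probability [11], conformal drawings in the theory of separators [14], and composition of elementary conformal maps in the zipper algorithm [13]. The amortization in Lemma 1 is the node-copying argument of persistent data structures [10].

## 3. Compression Technique

**Theorem 1.** *Every permutation $\pi$ of $[n]$ can be encoded in $O(\mathrm{OPT}(\pi))$ bits so that $\pi(i)$ and $\pi^{-1}(i)$ are computed deterministically in $O(\lg^3n\lg\lg n)$ worst-case time. A query reads $O(\lg^2 n)$ words of the encoding.*

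By (T1), it suffices to support $\pi(i)$ and to build a second structure for $\pi^{-1}$. Throughout, $m=\mathrm{OPT}(\pi)$ and $n$ exceeds a suitable constant.

We first normalize an optimal execution (§3.1) and describe its time intervals by plane graphs (§3.2). We then draw these graphs (§3.3) and assemble the data structure (§3.4).

### 3.1. Histories

**Definition 2.** A *history* is a sequence of ordered trees with the same leaves $0,1,\dots,2n$, in this order. Each internal node has a left child and possibly a right child.

A *step* *kills* a top subtree containing no leaf and *creates* a new top subtree of fresh nodes. The remaining subtrees are attached to it in their old order, and their roots are *re-hung*. A step *involves* the nodes it kills, creates or re-hangs.

The subtree below a node does not change during the node's life. Consequently, the net effect of several consecutive steps is again a step.

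**Lemma 1.** *There is a history with steps $0,1,\dots,n$, with $O(m)$ nodes in total and height $O(\lg n)$, such that:*

1. *each node is involved in at most five steps;*
2. *for each $x\in[n]$, step $0$ creates a node whose only child is the leaf $2x-1$, called the marker of $x$;*
3. *step $t\ge1$ kills exactly one marker, that of $\pi(t)$.*

*Proof.* Take an execution of cost $O(m)$ and height $O(\lg n)$ from (T2). Regard its null pointers as the even leaves. Replace each key $x$ by two binary nodes holding, in order, its left subtree, the leaf $2x-1$ and its right subtree. Step $t$ kills and recreates the nodes of $Q_t$. This gives $K_0=O(m)$ kills.

Add the following rule. When an internal node is about to be re-hung for the fourth time, kill it and put a fresh copy in its place. Its children must then be re-hung, and the rule applies to them in turn.

Suppose this causes $K_1$ extra kills. Each consumes four requests to re-hang a node, and each kill produces at most two requests. Thus $4K_1\le2(K_0+K_1)$, so $K_1\le K_0$.

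Leaf $\lambda$ is now re-hung $d_\lambda\le n$ times, where $\sum d_\lambda=O(m)$. Let $j$ be least with $4^j>d_\lambda$. Insert a path of $j+1$ unary nodes above $\lambda$, subject to the same rule. Each position of the path passes down at most a quarter of the requests it receives. So the lowest position receives none, and the paths add $O(m)$ nodes overall.

The original lowest nodes above the odd leaves are the markers. In step $t$, also kill and copy the entire path above $2\pi(t)-1$. This re-hangs only that leaf.

Finally, prepend a step $0$ that creates all internal nodes of the initial tree, killing those of a copy. Every node is re-hung at most three times, created at most once and killed at most once. ∎

The *size* of a step is the number of nodes it kills or creates. Group steps $1,\dots,n$ greedily into *batches*, each either a single step or of total size at most $\eta\lg n$, for a small constant $\eta>0$. Step $0$ is a batch by itself. There are $O(m/\lg n)$ batches. Regarding each batch as one step preserves property 1.

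### 3.2. The Graph of an Interval

Let $I$ be an interval of batches, regarded as one step. Let $O_I$ be the old top subtree it kills, and $N_I$ the new one it creates.

**Definition 3.** The graph $G_I$ consists of the trees $O_I$ and $N_I$, with two additions.

- Each of the two roots is joined to an extra vertex, its *plug*.
- For each node $y$ re-hung by $I$, a *crossing edge* joins the parent of $y$ in $O_I$ to its parent in $N_I$.

Each edge is *named* by a node: a tree edge by its child, a plug edge by its root, and a crossing edge by $y$.

Draw $O_I$ above a horizontal line and $N_I$ mirrored below it. This *standard picture* is a plane embedding of $G_I$.

Edges attach to vertices at *ports*, labelled $1,\omega,\bar\omega$, where $\omega=e^{2\pi i/3}$. The parent port, and the only port of a plug, is $1$. The left and right ports are $\omega,\bar\omega$ in $O_I$, and $\bar\omega,\omega$ in $N_I$. Thus $1,\omega,\bar\omega$ occur counterclockwise in the standard picture.

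A *block* is an interval $J=[a,b]$ of leaves with $a<b$ both even. A node *meets* $J$ if its subtree has a leaf in $J$. The graph $G_{I,J}$ keeps the plugs, the vertices that meet $J$, and the edges whose names meet $J$.

The edges whose names have a given leaf $\lambda\in J$ in their subtree form a path between the plugs, the *strand* of $\lambda$. Strands have length $O(\lg n)$ and cover $G_{I,J}$, so this graph has diameter $O(\lg n)$.

If $I$ consists of $I_1$ followed by $I_2$, put $X_I=N_{I_1}\cap O_{I_2}$, and let $X_{I,J}$ be its nodes that meet $J$. Both are top subtrees of the tree between $I_1$ and $I_2$. Each node of $X_{I,J}$ has one copy in $G_{I_1,J}$ and one in $G_{I_2,J}$.

**Lemma 2.** *The following operations turn the disjoint union of $G_{I_1,J}$ and $G_{I_2,J}$ into $G_{I,J}$.*

- *Join: delete the plugs of $N_{I_1}$ and $O_{I_2}$, and fuse their edges into one.*
- *Cancel each $y\in X_{I,J}$, parents before children. At that moment the two copies of $y$ are joined by one edge, at their ports $1$. Delete the copies and this edge. For $u\in\{\omega,\bar\omega\}$, fuse the edge at port $u$ of one copy, if present, with the edge at port $\bar u$ of the other.*

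*Only equally named edges are fused. Every graph obtained after the join has diameter $O(\lg n)$.*

*Proof.* The join connects the two copies of the root of $X_{I,J}$. When $y$ is cancelled, each child $z$ of $y$ that meets $J$ names an edge at each copy, at conjugate ports. There are four cases.

- If $z\in X_I$, the fused edge joins the two copies of $z$.
- If $z\in N_{I_1}\setminus X_I$, it joins $z$ to its parent after $I$.
- If $z\in O_{I_2}\setminus X_I$, it joins $z$ to its parent before $I$.
- Otherwise both intervals re-hang $z$, and the fused edge is its crossing edge in $G_I$.

The edges never fused are named by nodes involved in only one of $I_1,I_2$, and appear unchanged in $G_I$. Since $O_I=O_{I_1}\cup(O_{I_2}\setminus X_I)$ and $N_I=N_{I_2}\cup(N_{I_1}\setminus X_I)$, the result is $G_{I,J}$.

The join concatenates the two strands of each leaf, and cancellations only shorten these paths. They always cover the graph, which bounds its diameter. ∎

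Give weight $1$ to the edges of the graph of a batch, and add weights when fusing. Such a graph has an edge named $y$ only if the batch involves $y$, and then it has exactly one. Therefore **all weights are at most 5**.

### 3.3. Conformal Drawings

Two discs $g,\tilde g$ are *neighbours* if
$$g(\tfrac14\mathbb D)\subseteq\tilde g(\tfrac12\mathbb D)\quad\text{and}\quad\tilde g(\tfrac14\mathbb D)\subseteq g(\tfrac12\mathbb D).$$
By (C1), neighbours have comparable sizes, and their centres are $O(\rho(g))$ apart. A *chain* of length $k$ is a sequence $g_0,\dots,g_k$ of discs in which consecutive ones are neighbours. Its *track* is the union of their images.

Suppose the images of two discs have compact closures in a connected open set $\Omega$. Then a chain joins them inside $\Omega$. Indeed, repeatedly replace each disc $g(z)$ by $g(3z/4)$ until it is tiny and nearly affine. Then move one to the other by small translations, rotations and dilations.

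All the required inclusions can be made with room to spare. By (C2), the same interior discs then serve when the end discs are slightly perturbed. We call such a chain *robust*.

For a port $u$, define
$$W_u=\{ure^{i\theta}:0<r<1,\ |\theta|<\tfrac12\},\qquad \Sigma_u=\{z\in W_u:|z|>\tfrac14\},\qquad \alpha_u(z)=u\left(\tfrac12+\tfrac z{10}\right).$$
The three wedges $W_u$ are disjoint, and the image of $\alpha_u$ has compact closure in $\Sigma_u$.

**Definition 4.** A *drawing* assigns a disc $h_v$ to each vertex $v$. Its image is the *tile* of $v$. An edge from port $u$ of $v$ to port $u'$ of $v'$ receives a chain from $h_v\circ\alpha_u$ to $h_{v'}\circ\alpha_{u'}$. We require that:

1. tiles are pairwise disjoint;
2. tracks are pairwise disjoint;
3. the track of such an edge meets tiles only within $h_v(\Sigma_u)\cup h_{v'}(\Sigma_{u'})$.

Composing all discs with an injective holomorphic map gives a drawing with exactly the same chain lengths. This invariance is what prevents distortion from accumulating.

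Fix constants $\delta,\varepsilon>0$ as follows. A *frame* for a disc $h$ is a pair $(p,q)=(h(\zeta_0),h(\zeta_1))$ with $|\zeta_0|\le\varepsilon$ and $|\zeta_1-\frac12|\le\varepsilon$. The disc is *normalized* if $(0,1)$ is a frame for it. The map
$$\nu_{p,q}(z)=\frac{z-p}{q-p}$$
normalizes any disc with frame $(p,q)$. For $\varepsilon\le1/10$, normalized discs form a compact family. We can therefore choose first a dyadic $\delta$, and then $\varepsilon\le 1/10$, so that every normalized disc satisfies
$$h(\varepsilon\overline{\mathbb D})\subseteq\delta\mathbb D,\qquad 8\delta\mathbb D\subseteq h(\tfrac14\mathbb D).\tag{1}$$

In the next three lemmas, $c$ denotes one sufficiently large absolute constant.

**Lemma 3.** *The graph of a batch has a drawing whose chains have length at most $c$.*

*Proof.* Take a copy of $\mathbb D$ for each vertex. For each edge from $(v,u)$ to $(v',u')$, take a copy of
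$$S=\{re^{i\theta}:\tfrac14<r<16,\ |\theta|<\tfrac12\}.$$
Identify $z\in S$ with $uz$ in the copy of $v$ when $|z|<1$. Identify it with $4u'/z$ in the copy of $v'$ when $|z|>4$.

The resulting Riemann surface is homeomorphic to an open thickening of the standard picture. It is not compact, so by (C3) it embeds in $\mathbb C$. The copies of $\mathbb D$ give the tiles. One fixed chain in $S$ from $\alpha_1$ to $4/\alpha_1$ gives all the chains. ∎

**Lemma 4 (join).** *Suppose two drawings have normalized discs $h,\tilde h$ at the plugs to be joined. Delete these two discs, and apply $\iota(z)=\delta^2/z$ to the rest of the second drawing. Connecting the two plug chains by a suitable chain of length at most $c$ gives a drawing of the joined graph.*

*Proof.* By (1), what remains of the first drawing lies in $|z|\ge8\delta$. The image of what remains of the second lies in $|z|\le\delta/8$. Put
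$$Y=h(\tfrac14\mathbb D\cup W_1)\setminus\tfrac\delta2\overline{\mathbb D},$$
and define $\tilde Y$ likewise from $\tilde h$.

The connected sets $Y$ and $\iota(\tilde Y)$ lie in $|z|>\delta/2$ and $|z|<2\delta$, respectively. Both contain the annulus between these radii. Their union is thus connected, and it avoids all remaining tiles and all tracks except the two being fused.

Choose a robust chain in this union from $h\circ\alpha_1$ to $\iota\circ\tilde h\circ\alpha_1$. By (C2), its interior discs serve for all nearby pairs $(h,\tilde h)$. Compactness of the normalized pairs gives a uniform bound on the length. ∎

The next lemma is the central one. A cancellation can be described in $O(1)$ bits, and the length it adds to the fused edges is independent of the length of the deleted edge.

**Lemma 5 (cancellation).** *For every $k$ there is a finite set $\mathcal R_k$ of rational functions over $\mathbb Q(i)$ with the following property. Consider a cancellation in a drawing where the deleted edge has chain length at most $k$ and one deleted vertex has a normalized disc. For some $R\in\mathcal R_k$, a drawing of the new graph is obtained by:*

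- *composing all remaining discs with $R$;*
- *connecting each pair of chains to be fused by a chain of length at most $c$, whose interior discs come from a finite list depending only on $k$.*

*The constant $c$ does not depend on $k$.*

*Proof.* Let $h,\tilde h$ be the discs of the deleted vertices, with $h$ normalized. Let $g_0,\dots,g_k$ be the chain between them, padded by repetitions, and let $U$ be its track.

Call $(h,\tilde h,g_0,\dots,g_k)$ a *configuration*. It is a drawing of a single edge between two ports $1$, with $h$ normalized. By (C1), all its discs lie in a compact family. By (C2), the conditions on a configuration are preserved by limits. So the configurations form a compact space. It suffices to find one $R$, and one choice of new discs, that work near a given configuration, whatever the rest of the drawing is.

*The free region.* For $u\in\{\omega,\bar\omega\}$, put
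$$Z=h(\tfrac14\mathbb D\cup W_1)\cup U\cup\tilde h(\tfrac14\mathbb D\cup W_1),\qquad Z_u=Z\cup h(W_u)\cup\tilde h(W_{\bar u}).$$
Definition 4 gives the following.

> (∗) All remaining tiles and tracks avoid $Z$. Except for the two tracks to be fused at $u$, they avoid $Z_u$.

*Cutting and gluing.* Choose a simple arc $\gamma$ from $h(\frac18)$ to $\tilde h(\frac18)$ inside $h([\frac18,\frac12])\cup U\cup\tilde h([\frac18,\frac12])$. Let
$$K=h(\tfrac18\overline{\mathbb D})\cup\gamma\cup\tilde h(\tfrac18\overline{\mathbb D})\subset Z.$$
Then $\hat{\mathbb C}\setminus K$ is a topological disc. For each $u\in\{\omega,\bar\omega\}$, glue two of its boundary arcs by identifying
$$h(ue^{i\theta}/8)\sim\tilde h(\bar ue^{-i\theta}/8),\qquad|\theta|<\tfrac12.$$
The result is a Riemann surface $M$. A chart across the glued arc is defined on $A=\{re^{i\theta}:\frac1{64}<r<1,\ |\theta|<\frac12\}$ by
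$$\beta_u(z)=\begin{cases}h(uz),&|z|\ge\frac18,\\[2pt] \tilde h\big(\bar u/(64z)\big),&|z|\le\frac18.\end{cases}$$

Around $K$, the four arcs occur in the order $(h,\omega),(h,\bar\omega),(\tilde h,\omega),(\tilde h,\bar\omega)$. The two glued pairs do not interleave, and the gluings respect orientation. Hence $M$ is planar. By (C3) it has a conformal embedding $f$ in $\hat{\mathbb C}$, which we normalize so that $f(z)=z+O(1)$ at infinity.

Fix, once and for all, a robust chain in $A$ from $\alpha_1$ to $1/(64\alpha_1)$, having at least one interior disc. Its length is an absolute constant. Let $A_0\subset A$ be the compact closure of its track. Composing this chain with $f\circ\beta_u$ gives a robust chain from $f\circ h\circ\alpha_u$ to $f\circ\tilde h\circ\alpha_{\bar u}$. Call it the *bridge* at $u$. The two bridges have disjoint tracks.

*Rational approximation.* Choose an open set $V\supset K$ with compact closure in $Z$. Choose open sets $V_u\supset V$ with compact closures in $Z_u$, containing the points of the plane that represent $\beta_u(A_0)$. The compact sets $f(\hat{\mathbb C}\setminus V_u)$ and $f(\beta_u(A_0))$ are disjoint.

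Apply (C4) to $f(z)-z$ on $\hat{\mathbb C}\setminus K$, and perturb the coefficients into $\mathbb Q(i)$. By (C2), a sufficiently close rational approximation $R$ of $f$ has these properties:

- $R$ is injective on $\hat{\mathbb C}\setminus V$, and $R(\infty)=\infty$;
- $R(\hat{\mathbb C}\setminus V_u)$ avoids $f(\beta_u(A_0))$;
- the bridge at $u$ remains robust when its ends are replaced by $R\circ h\circ\alpha_u$ and $R\circ\tilde h\circ\alpha_{\bar u}$.

Now take any drawing whose configuration is sufficiently close to the given one. By (C2), its own regions $Z$ and $Z_u$ still contain $V$ and $V_u$.

By (∗), $R$ is injective and finite on the union of its remaining tiles and tracks. Also by (∗), the interior discs of the bridge at $u$ avoid all their images, except those of the two tracks being fused. Robustness lets the bridge connect these two chains. All conditions of Definition 4 hold.

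A finite subcover of the configuration space gives $\mathcal R_k$ and the list of discs. ∎

Starting from Lemma 3 and applying Lemmas 4 and 5, an edge of weight $w$ has chain length at most $(2w-1)c$. Indeed, a fusion gives length at most $(2w_1-1)c+(2w_2-1)c+c$. Since weights are at most $5$, we fix $k=9c$ and $\mathcal R=\mathcal R_k$ from now on.

Call a drawing *tame* if its chains have length at most $k$, its disc sizes lie in $[n^{-C},n^C]$, and its centres have modulus at most $n^C$. Here $C$ is a large fixed constant.

Suppose a graph of diameter $O(\lg n)$ is drawn with chains of length at most $k$, and one of its discs belongs to a fixed compact family. Then (C1) shows that the drawing is tame. This applies:

- to Lemma 3, after an affine normalization;
- after a join, because of the disc $h\circ\alpha_1$;
- after a cancellation, because at least one bridge is used.

Deleting vertices and edges preserves tameness. Thus all our drawings are tame with the same $C$.

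A query will also need to determine its block without knowing its answer. The drawing permits this.

**Lemma 6 (separation).** *Fix a tame drawing of $G_{I,J}$, where $J=[a,b]$, and an even leaf $s\in(a,b)$. There is a test stored in $O(\lg n)$ bits with the following property. Given an $O(\lg n)$-bit point in the tile of a marker of $O_I$, it decides in $O(\lg n)$ time whether the marker's leaf is smaller than $s$.*

*Proof.* Suppose the strands of $a$ and $s$ use the same crossing edge. Then all nodes above the leaves between them, up to the root of one re-hung subtree, survive $I$. No marker of $O_I$ has its leaf in $(a,s)$, and the test is constant.

Otherwise, the two strands contain a cycle $\Gamma$ through their crossing edges. In the standard picture, $\Gamma$ avoids the markers and separates those with leaves below $s$ from the others.

For each edge $e$, form a curve $\gamma_e$ between its tile centres. It starts along $h_v([0,u/2])$. It then passes through successive centres of its chain along arcs $g_j([0,\zeta_j])$ with $|\zeta_j|<\frac12$, and enters the other tile radially.

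Curves of different edges meet only at tile centres. Extracting a simple arc from each gives a plane embedding with the same cyclic orders as the standard picture. The graph is connected, so $\Gamma$ separates the markers in the same way. The parity of its winding number therefore distinguishes the two classes.

Replace the simple arc of an edge $e\in\Gamma$ by $\gamma_e$. This adds a closed curve avoiding the embedded graph minus $e$, which is connected. It thus changes the winding numbers of all markers by the same amount. So the concatenation of the curves $\gamma_e$ around $\Gamma$ also distinguishes the classes by parity.

This concatenation has $O(\lg n)$ arcs of the form $g([0,\zeta])$ with $|\zeta|\le\frac12$, and consecutive discs $g$ have comparable sizes. By (C1), each arc has length $O(\rho(g))$ and an $\Omega(\rho(g))$-neighbourhood inside $g(\mathbb D)$. That neighbourhood avoids all marker tiles.

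Deform the curve within these neighbourhoods into a polygon with $O(1)$ vertices per arc, placed on dyadic grids of spacing $\Theta(\rho(g))$. Each vertex, with its grid exponent, takes $O(1)$ bits relative to the previous one. By tameness, the first takes $O(\lg n)$ bits.

Store the polygon and one bit identifying the two classes. The test counts crossings of a ray with the polygon. ∎

### 3.4. The Data Structure

*Proof of Theorem 1.* Arrange the batches, in order, as the leaves of a binary tree of height $O(\lg n)$. The left child of its root is batch $0$. We identify each node of this *hierarchy* with its interval $I$.

A node of the history belongs to $X_I$ only when $I$ is the lowest common ancestor of the batches that create and kill it. Hence $\sum_I|X_I|=O(m)$. Markers are cancelled only at the root.

**Blocks.** Each interval has a set of *cuts*, which are even leaves. Its blocks lie between consecutive cuts. A batch has the cuts $0$ and $2n$.

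An internal interval $I$ inherits the cuts of both children and adds more as follows. Scan the even leaves from left to right. Add a cut whenever at least $\lg^2n$ nodes of $X_I$ have had their leftmost leaf since the last added cut.

A node meeting $[a,b]$ is either an ancestor of $a$ or has its leftmost leaf in $(a,b]$. Each leaf has $O(\lg n)$ ancestors. Thus $|X_{I,J}|=O(\lg^2n)$ for every block $J$ of $I$.

Altogether $O(m/\lg^2n)$ cuts are added, and each is inherited $O(\lg n)$ times. So there are $O(m/\lg n)$ pairs $(I,J)$, and
$$\sum_{I,J}|X_{I,J}|\le\sum_I|X_I|+O(\lg n)\cdot O(m/\lg n)=O(m).\tag{2}$$

We now define a drawing of each $G_{I,J}$, bottom-up. The drawings themselves are not stored.

**Batches.** Use Lemma 3. For each batch, store its first step and the centres of the markers it kills, rounded to $O(\lg n)$ bits.

A single-step batch kills at most one marker, whose centre is stored explicitly. Any other batch is described by the shapes of its steps, with markers flagged, in $O(\eta\lg n)$ bits. This description determines its graph and the order in which its markers die. For small $\eta$ there are $O(\sqrt n)$ descriptions. We use one drawing per description and keep the centres in a shared table of $O(\sqrt n\lg^2n)$ bits. Each batch points to its entry.

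**Programs.** Let $I$ have children $I_1,I_2$. A block $J$ of $I$ lies within one block of each child. Restrict those two drawings to $G_{I_1,J}$ and $G_{I_2,J}$, and perform the operations of Lemma 2. We record them in a *program*.

Its header has $O(\lg n)$ bits and contains three frames. Two of them normalize the plugs for Lemma 4. The third is a frame, after the join, for the root of $X_{I,J}$, and it initializes a stack. Frames of nodes of $X_{I,J}$ always refer to their copies in $O_{I_2}$.

The program then has one instruction per node $y\in X_{I,J}$. Nodes are taken in preorder, visiting the smaller child subtree first. The instruction does the following.

1. Pop the frame $(p,q)$ of $y$, and apply $\nu_{p,q}$ to the drawing and to the stack.
2. Push frames for the children of $y$ in $X_{I,J}$.
3. Cancel $y$ using some $R\in\mathcal R$, and apply $R$ to the stack.
4. Round the points on the stack to $O(\lg n)$ fractional bits.

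In item 2, the children's discs are linked to a normalized disc by chains of length at most $k$, so they lie in a compact family. Their frames can therefore be chosen from a fixed finite set of dyadic points, even with tolerance $\varepsilon/2$ in place of $\varepsilon$.

The instruction records these frames, the index of $R$, which children are present, their visiting order, and whether $y$ is a marker. It takes $O(1)$ bits.

The drawing is transformed by the exact maps determined by the rounded values $p,q$. These values depend only on the program, so every query that runs it uses the same maps.

**Precision.** Each point we maintain stands for $h_v(\zeta)$, with $\zeta\in\{0,\frac12\}$. If its actual value is $h_v(\zeta')$, call $|\zeta'-\zeta|$ its *error*. All points start with error at most $\varepsilon/2$.

Applying a map exactly to both the point and its disc leaves the error unchanged. By tameness and (C1), rounding to a sufficiently large $O(\lg n)$ number of fractional bits adds at most $1/n$ to the error. A point is rounded $O(\lg^3n)$ times, so errors stay below $\varepsilon$. In particular, all frames remain valid.

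Each point occupies $O(1)$ words. The maps have bounded degree, so applying an instruction to one point takes $O(1)$ time.

**Navigation and space.** For each pair $(I,J)$, store the endpoints of $J$, a pointer to its program, and a bit telling which child of its parent $I$ is. Also store pointers to the range of the parent's blocks contained in $J$. For every cut of the parent interior to $J$, store the test of Lemma 6 for the drawing of $G_{I,J}$.

Each cut of an interval needs at most two tests, one per child. Headers, tests and pointers therefore take $O(\lg n)$ bits for each of $O(m/\lg n)$ pairs. By (2), the instructions take $O(m)$ bits. The total is $O(m)$.

**Queries.** To compute $\pi(t)$, find the batch of step $t$ by binary search. Retrieve the point $z$ for the marker killed in that step, and climb the hierarchy.

At each level, binary search with the stored tests to find the parent block containing the marker's leaf. Apply to $z$ its side's plug normalization, followed by $\iota$ if it comes from the second child. Then run the block's program, transforming and rounding $z$ along with the stack. Below the root, the marker is never cancelled, so $z$ continues to represent it.

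At the root, check after each normalization whether $|z|<\delta$. By (1) and the disjointness of tiles, this holds exactly when the current node is our marker.

The program encodes the shape of $X_{I,J}$ and its marker flags. For $J=[a,b]$, its markers from left to right are those of $a/2+1,\dots,b/2$. The rank of our marker among them thus gives $\pi(t)$.

At each level we run $O(\lg n)$ tests and $O(\lg^2n)$ instructions, which together occupy $O(\lg n)$ words. Visiting smaller subtrees first keeps $O(\lg\lg n)$ frames on the stack. Summing over $O(\lg n)$ levels gives the stated bounds. ∎

The space is optimal as a function of $\mathrm{OPT}$. For $n\le m\le n\lg n$, permuting the first $\lceil m/\lg n\rceil$ values arbitrarily and fixing the others gives $2^{\Omega(m)}$ permutations of cost $O(m)$.

Blelloch and Dobson [6] define *tree-based* sorting algorithms as mergesorts and partition sorts operating on binary trees. They prove that such an algorithm makes $\Omega(\mathrm{OPT}(\pi))$ node accesses on $\pi$.

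**Corollary 1.** *If a tree-based algorithm sorts $\pi$ with $A$ node accesses, then $\pi$ can be stored in $O(n+A)$ bits, with the query time of Theorem 1.*

Every upper bound on BST cost likewise becomes a space bound. We list four.

**Corollary 2.** *The representation of Theorem 1 simultaneously satisfies the following bounds, in bits, and their analogues for $\pi^{-1}$:*

1. *$O\big(n+\sum_{i<n}\lg|\pi(i+1)-\pi(i)|\big)$;*
2. *$O\big(n+n\lg(1+\mathtt{Inv}/n)\big)$, where $\mathtt{Inv}$ is the number of inversions;*
3. *$O\big(n(1+H(\mathtt{Runs}))\big)$;*
4. *$O_\tau(n)$, if $\pi$ avoids a fixed pattern $\tau$.*

*Proof.* The first bound on $\mathrm{OPT}(\pi)$ is the dynamic finger theorem [8]. The second follows by concavity, since $\sum_i|\pi(i)-i|\le2\,\mathtt{Inv}$. The fourth is proved in [5].

For the third, let $S[v]$ be the index of the run containing the value $v$. An optimal static tree gives $\mathrm{OPT}(S)=O(n(1+H(\mathtt{Runs})))$. In the notation of Lemma 7 below, $\pi^{-1}=\pi_S$. That lemma and (T1) finish the proof. ∎

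## 4. Applications

Write $q(n)=\lg^3n\lg\lg n$. Given a string $S[1,n]$ using all symbols of $[\sigma]$, let $\pi_S(t)$ be the lexicographic rank of the pair $(S[t],t)$.

**Lemma 7.** $\mathrm{OPT}(\pi_S)=O(\mathrm{OPT}(S))$.

*Proof.* Take an execution for $S$. Let $x_1<\dots<x_d$ be the ranks of the occurrences of a symbol. Replace its node by $x_1$ and, if $d>1$, a right child $x_d$. The left subtree of $x_d$ initially holds $x_2,\dots,x_{d-1}$ as a right path.

Touch $x_1$ and $x_d$ whenever the original node is touched. The other ranks are accessed in increasing order. Rotating each to the root of its subtree when it is accessed costs at most two more nodes per access. ∎

### 4.1. Inverted Indexes and Integer Functions

**Corollary 3.** *A string $S$ can be stored in $O(\mathrm{OPT}(S))$ bits so that $S[t]$, and the position of the $j$th occurrence of any symbol, are found in $O(q(n))$ time. The occurrences of a symbol in a prefix are counted in $O(q(n)\lg n)$ time.*

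*Proof.* Store $\pi_S$, together with an $O(n)$-bit rank/select bitmap [16] marking the first rank of each symbol. Then $S[t]$ is a bitmap rank at $\pi_S(t)$. An occurrence is found by one bitmap select and one application of $\pi_S^{-1}$. Counting is a binary search over the occurrences. ∎

When the symbols are words, this stores both a text and its inverted lists. Its size is $O(n(1+H_0(S)))$, where $H_0$ is the zero-order entropy.

By the working set theorem [17], the size is also $O(n+\sigma\lg\sigma+\sum_t\lg(1+w_t))$. Here $w_t$ counts the distinct words since the previous occurrence of $S[t]$, or since the start of the text. The index therefore benefits from locally small vocabularies.

A function $f:[n]\to[n]$ is a string once an $n$-bit map records its image. We thus obtain $f(i)$ and the $j$th element of $f^{-1}(i)$ within the same bounds.

### 4.2. Suffix Arrays

Let $B$ be the Burrows–Wheeler transform of a text with a unique terminator. Its LF mapping is $\pi_B$, and the permutation $\Psi$ of the compressed suffix array [19] is $\pi_B^{-1}$. Theorem 1 and Lemma 7 store both in $O(\mathrm{OPT}(B))$ bits, with query time $O(q(n))$. By the working set bound, this is within a constant factor of the move-to-front encoding of $B$ with Elias codes, plus $O(\sigma\lg\sigma)$ bits.

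### 4.3. Iterated Permutations

Following Munro et al. [15], concatenate the cycles of $\pi$ into a permutation $\pi'$ and mark their boundaries in a bitmap. A power of $\pi$ is evaluated by one application of $\pi'^{-1}$, a shift within a cycle, and one application of $\pi'$.

**Corollary 4.** *For any cycle listing $\pi'$ of $\pi$, $O(\mathrm{OPT}(\pi'))$ bits suffice to compute $\pi^j(i)$ in $O(q(n))$ time, for every word-sized integer $j$.*

### 4.4. Search Tree Executions

**Corollary 5.** *The touched sets of any BST execution of cost $M$ can be stored in $O(M)$ bits. In $O(q(M))$ time, one can retrieve the $j$th smallest key touched in step $t$, or the step in which a given key is touched for the $j$th time.*

*Proof.* Concatenate the sets $Q_t$, each in increasing order, and mark their boundaries in a bitmap. The resulting string has an execution of cost $O(M)$: arrange $Q_t$ as a right path, scan it by rotations, and finish in its prescribed shape. Apply Corollary 3. ∎

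## 5. Conclusion

Barbay and Navarro turned particular adaptive sorting algorithms into compressed data structures. Theorem 1 shows that this is possible throughout the binary search tree model, on every input, with a constant factor in space and polylogarithmic query time. The proof applies to an arbitrary execution, so it needs neither a characterization of $\mathrm{OPT}$ nor the dynamic optimality conjecture.

Three questions are left open. The first is whether the query time can be reduced to $O(\lg n)$, closer to that of the specialized structures. The second is efficient construction: the query algorithm is one fixed program, so a valid encoding can be found by exhaustive search, but we prove no better bound. The third concerns sorting algorithms outside the tree model. Our gluing is planar because rotations preserve the order of subtrees, and it does not apply when subtrees may be exchanged.
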